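\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\sgn}{sgn}

\title[Totally Real and Totally $p$-adic Pre-image Trees]{Totally Real and Totally $p$-adic Pre-image Trees with Full Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct surjective arboreal Galois representations with prescribed local behavior. For every $d\ge 2$ there is a monic $\varphi\in\Z[x]$ of degree $d$, with surjective representation, whose iterates all have totally real and tamely ramified splitting fields. If denominators are allowed, any finite set of places can be made to split completely in the whole tower. For large $d$, the completions at these places can be any given finite Galois extensions.
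\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\in\Q[x]$ have degree $d\ge 2$, and suppose that its iterates $\varphi^n$ are separable. The roots of $\varphi^n$ form level $n$ of a $d$-ary tree $T_\infty$ rooted at $0$, in which the parent of $\alpha$ is $\varphi(\alpha)$. For a number field $K$, let $G_K(\varphi)$ be the image of $\Gal(\overline{K}/K)$ in $\Aut(T_\infty)$. We write $K_n$ for the splitting field of $\varphi^n$ over $\Q$, and $K_\infty$ for the union of the $K_n$.

Odoni \cite{Odoni} conjectured that $G_{\Q}(\varphi)=\Aut(T_\infty)$ occurs in every degree, and he gave an example with $d=2$ \cite{Odoni2}. Looper \cite{Looper} treated prime degrees. Composite degrees were then handled by Benedetto and Juul \cite{BJ}, by Specter \cite{Specter}, whose result holds over every number field, and, for even $d\ge 20$, by Kadets \cite{Kadets}.

Once a group has been realized, Grunwald's problem asks for a realization with given completions at finitely many places. We study its dynamical analogue.

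\begin{question}\label{q:main}
Can one prescribe the completions of $K_\infty$ at finitely many places while keeping $G_{\Q}(\varphi)=\Aut(T_\infty)$? In particular, can $K_\infty$ then be totally real, or totally $p$-adic?
\end{question}

On the local side, the iterated pre-images under $x^d-c$ generate a finite extension of $\Q_p$ when $|c|_p$ is large \cite{AHPW,LMT}. On the global side, Stoll's criteria for $x^2+a$ provide totally real examples with $d=2$ \cite{Stoll,Stoll2}. In higher degree there is an obstacle. By Rolle's theorem, a polynomial with $d$ distinct real roots has $d-1$ distinct critical points. The constructions of \cite{BJ,Looper,Specter} control the ramified primes by merging most of the critical points, and for $d\ge 4$ not even their first level is totally real. To our knowledge, no totally real example with $d\ge 4$ has appeared.

We show first that such examples exist in every degree.

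\begin{thm}\label{thm:real}
For every $d\ge 2$ there are infinitely many monic $\varphi\in\Z[x]$ of degree $d$ such that $G_{\Q}(\varphi)=\Aut(T_\infty)$ and $K_\infty$ is totally real and at most tamely ramified at every prime.
\end{thm}

This is a special case of the following answer to Question \ref{q:main}.

\begin{thm}\label{thm:main}
Let $d\ge 2$. Let $S$ be a finite set of places of $\Q$, and let $S'$ be a finite set of primes disjoint from $S$. For each $v\in S$, let $L_v$ be either $\Q_v$ or the splitting field over $\Q_v$ of a polynomial of degree at most $d/2-1$. Then there are infinitely many monic $\varphi\in\Q[x]$ of degree $d$, integral at every prime outside $S$, such that:
\begin{enumerate}
\item $G_{\Q}(\varphi)=\Aut(T_\infty)$;
\item for all $v\in S$ and all $n\ge 1$, the splitting field of $\varphi^n$ over $\Q_v$ is $L_v$;
\item $K_\infty$ is unramified at every prime in $S'$.
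\end{enumerate}
\end{thm}

Thus any finite collection of finite Galois extensions $L_v/\Q_v$ occurs as soon as $d\ge 2+2\max_v[L_v:\Q_v]$. Complete splitting requires no condition on $d$, and it passes to other ground fields.

\begin{cor}\label{cor:nf}
Let $K$ be a number field, let $S_K$ be a finite set of places of $K$, and let $d\ge 2$. There is a monic $\varphi\in\Q[x]$ of degree $d$ such that $G_K(\varphi)=\Aut(T_\infty)$ and every place of $S_K$ splits completely in $KK_\infty$.
\end{cor}

The denominators in Theorem \ref{thm:main} cannot be avoided (Proposition \ref{prop:denom}). We do not claim that the bound $d/2-1$ is optimal. Our towers ramify at infinitely many primes, so they do not bear on the question of Aitken, Hajir and Maire about iterated extensions that are both tame and finitely ramified \cite[Question 7.1]{AHM}.

As in \cite{Odoni2,Looper}, we make $0$ strictly preperiodic, and we use a quadratic obstruction to find, at each level, a prime dividing a term of a critical orbit to odd order. The new difficulty is that the other critical orbits may ramify at the same prime, at this level or at earlier ones. We arrange the other critical points in pairs that are conjugate over a fixed quadratic field $M$, and we use Hilbert reciprocity to force the prime to be inert in $M$. Inertia then need not act as a transposition, but its signs on suitable subtrees are known. We show in Section \ref{sec:inertia} that these signs suffice.

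Several ingredients come from earlier work. Irreducibility and double transitivity are obtained from Newton polygons at auxiliary primes, following \cite{Looper,BJ,Specter}. For even $d$, Kadets \cite{Kadets} proves surjectivity through square classes of discriminants, as we do. Building a polynomial from a prescribed factorization of its derivative is a classical device, used for instance by Kedlaya \cite{Kedlaya}.

\section{Inertia and a Criterion for Maximality}\label{sec:inertia}

Let $W_n$ be the automorphism group of the $d$-ary rooted tree truncated at level $n$. If $u$ is a vertex of level $j\le i$, let $T_i(u)$ be the set of its descendants at level $i$, with $T_j(u)=\{u\}$.

\begin{definition*}
An element $\sigma\in W_n$ is \textup{marked} if there are a path $\xi_0,\xi_1,\dots,\xi_{n-1}$ starting at the root and, for $1\le j\le n-1$, a sibling $\eta_j\ne\xi_j$ of $\xi_j$, all fixed by $\sigma$, such that:
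\begin{enumerate}
\item[(M1)] $\sigma$ acts on $T_n(\xi_{n-1})$ as a transposition;
\item[(M2)] for $0\le j\le n-1$, the action of $\sigma$ on $T_i(\xi_j)$ is even for $j\le i<n$ and odd for $i=n$;
\item[(M3)] $\sigma$ fixes every descendant of every $\eta_j$.
\end{enumerate}
\end{definition*}

We use the following fact. Every homomorphism from an iterated wreath product of symmetric groups to $\{\pm1\}$ is a product of the signs of its actions on some of the levels. Indeed, $(A\wr S_k)^{\mathrm{ab}}=A^{\mathrm{ab}}\times S_k^{\mathrm{ab}}$, so the abelianization has one factor $\Z/2\Z$ for each level at which branching occurs. The signs on these levels are independent, because for each such level some element acts on it as a transposition and fixes all earlier levels.

\begin{prop}\label{prop:max}
Let $n\ge 1$, and let $G\le W_n$ map onto $W_{n-1}$. Suppose that $G$ contains a marked element, and that the stabilizer in $G$ of some vertex of level $n-1$ acts primitively on the children of that vertex. Then $G=W_n$.
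\end{prop}

\begin{proof}
Let $\sigma\in G$ be marked. Let $X$ be level $n-1$, and let $N\le S_d^X$ be the kernel of $G\to W_{n-1}$. By Jordan's theorem, a primitive permutation group containing a transposition is the full symmetric group \cite[Theorem 3.3A]{DM}. Since $G$ is transitive on $X$, condition (M1) shows that the stabilizer of each $u\in X$ induces $S_d$ on the children of $u$.

We claim that the map $(\sgn_u)_{u\in X}\colon N\to\{\pm1\}^X$ is onto. Let $\mathcal{R}$ be the family of subsets $Y\subset X$ for which $\prod_{u\in Y}\sgn_u$ is trivial on $N$. This family is closed under symmetric difference and is stable under $W_{n-1}$. If the claim fails, then $\mathcal{R}$ contains some $Y\ne\emptyset$.

Let $j$ be minimal such that $Y$ is a union of sets $T_{n-1}(u)$ with $u$ of level $j$. If $j=0$, then $Y=X$, and we put $Z=\{\xi_0\}$. If $j\ge 1$, then by minimality there are siblings $u,u'$ of level $j$ with $T_{n-1}(u)\subset Y$ and $T_{n-1}(u')\cap Y=\emptyset$. Let $\tau\in W_{n-1}$ exchange the subtrees at $u$ and $u'$ and fix all other vertices. The symmetric difference of $Y$ and $\tau Y$ is $T_{n-1}(u)\cup T_{n-1}(u')$. Now $W_{n-1}$ is transitive on the pairs of siblings of level $j$, and we put $Z=\{\xi_j,\eta_j\}$. In both cases
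\[
\bigcup_{u\in Z}T_{n-1}(u)\in\mathcal{R}.
\]

Let $G_Z\le G$ and $W_Z\le W_{n-1}$ be the pointwise stabilizers of $Z$, so that $G_Z/N=W_Z$. For $g\in G_Z$, let $\psi(g)$ be the sign of $g$ on $\bigcup_{u\in Z}T_n(u)$. Then $\psi$ is trivial on $N$, so it is a character of $W_Z$. By (M2) and (M3) we have $\psi(\sigma)=-1$.

On the other hand, delete the vertices of $Z$ and their ancestors from the tree truncated at level $n-1$. For each deleted vertex $u$, consider the forest formed by the subtrees at its undeleted children. The group $W_Z$ is the direct product of the automorphism groups of these forests, and each factor is an iterated wreath product of symmetric groups. Hence $\psi$ is a product of signs on levels of these forests. Each such level is obtained from a set $T_i(u)$, with $u$ deleted and $i<n$, by removing the sets $T_i(u')$ for the deleted children $u'$ of $u$. By (M2) and (M3), $\sigma$ is even on all of these sets. So $\psi(\sigma)=1$, and this contradiction proves the claim.

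The projection of $N$ to any factor $S_d$ is a normal subgroup containing an odd permutation. Every proper normal subgroup of $S_d$ lies in $A_d$, so the projection is onto. Suppose inductively that $N$ maps onto the product of the first $r-1$ factors, and let $N'$ be its image in the product of the first $r$ factors. The kernel of $N'\to S_d^{r-1}$ is normal in the $r$th factor. If it were proper, it would lie in $A_d$. The $r$th sign would then factor through $S_d^{r-1}$, so on $N$ it would be a product of the other signs, contrary to the claim. Therefore $N'=S_d^r$. We conclude that $N=S_d^X$, and so $G=W_n$.
\end{proof}

We next produce marked elements from inertia. Fix an embedding $\overline{\Q}\subset\overline{\Q}_p$. If $p\nmid d$ and $f\in\Z_p[x]$ has degree $d$ and unit leading coefficient, then the discriminant formula of \cite[Proposition 3.2]{AHM} gives
\begin{equation}\label{eq:disc}
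v_p\bigl(\Disc(f^r(x)-\xi)\bigr)=\sum_{l=1}^{r}d^{\,r-l}\sum_{f'(\gamma)=0}v_p\bigl(f^l(\gamma)-\xi\bigr),
\end{equation}
where the critical points $\gamma$ are counted with multiplicity.

\begin{prop}\label{prop:marked}
Let $f\in\Q[x]$ have degree $d$ and separable iterates, with $f(0)=f(1)=1$. Let $p>d$ be a prime with $f\in\Z_p[x]$. Suppose that
\[
f'(x)=\lambda\,x^{\eps}(x-c)\,g(x)\,g^*(x),
\]
where $\lambda\in\Z_p^\times$, $\eps\in\{0,1\}$, $c\in\Z_p$, and $g,g^*$ are conjugate monic polynomials over the ring of integers of the unramified quadratic extension of $\Q_p$. Suppose also that the values of $f$ at the $d-1$ roots of $f'$, listed with multiplicity, are distinct in $\overline{\F}_p$.

If $n\ge 1$ and $v_p(f^n(c))$ is odd, then the image in $W_n$ of the inertia group at $p$ contains a marked element.
\end{prop}

\begin{proof}
Since $p>d$, the order of $W_n$ is prime to $p$. The image of inertia is therefore cyclic; let $\sigma$ generate it. If $\xi\in\Z_p$ is a vertex of level $j$, then $\sigma$ is odd on $T_i(\xi)$ exactly when $v_p(\Disc(f^{i-j}(x)-\xi))$ is odd.

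We begin with two observations about $f$ modulo $p$.
\begin{enumerate}
\item[(a)] For each $z\in\overline{\F}_p$, there is at most one $i\ge 0$ with $f^i(z)=0$, and there is none if $z=1$. This holds because $0\mapsto 1\mapsto 1$.
\item[(b)] A critical value lying in $\F_p$ equals $f(c)$ or $1$. Indeed, the critical values are distinct, so the corresponding critical point is fixed by Frobenius. The critical points are also distinct, so $g$ and $g^*$ have no common root modulo $p$, and hence no root in $\F_p$. The critical point is therefore $c$ or $0$.
\end{enumerate}

For $0\le j\le n-1$, let $z_j\in\F_p$ be the reduction of $f^{n-j}(c)$. Then $f^j(z_j)=0$. By (a), the $z_j$ are distinct and different from $1$. As $z_{n-1}=f(c)$, observation (b) shows that $f(x)-z_j$ is separable for $j\le n-2$.

Starting from $\xi_0=0$, Hensel's lemma now gives a path $\xi_0,\dots,\xi_{n-1}$ in $\Z_p$ with $\xi_j\equiv z_j$. By the chain rule, $z_j$ is a simple root of $f^j$ modulo $p$. Moreover, for $1\le j\le n-1$, the $d$ children of $\xi_{j-1}$ are unramified over $\Q_p$ and have distinct reductions.

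Each of these $d$ reductions is sent to $0$ by $f^j$. By (a), the forward orbit of a critical point modulo $p$ contains at most one of them. There are only $d-1$ critical points, so some child $\eta_j$ reduces to a point lying in no critical orbit. We have $\eta_j\ne\xi_j$, since $z_j$ lies in the orbit of $c$. Every polynomial $f^r(x)-\eta_j$ is separable modulo $p$, and (M3) follows.

To prove (M2), apply \eqref{eq:disc} with $\xi=\xi_j$ and $r=i-j$. For each $l$, the product of the numbers $f^l(\gamma)-\xi_j$ over the roots $\gamma$ of $gg^*$ is a norm from the unramified quadratic extension, so it has even valuation. If $\eps=1$, the critical point $0$ contributes the unit $1-\xi_j$. By (a), the number $f^l(c)-\xi_j$ is a unit unless $l=n-j$. In that case
\[
v_p\bigl(f^{n-j}(c)-\xi_j\bigr)=v_p\bigl(f^n(c)\bigr),
\]
because $f^j(\xi_j)=0$ and $z_j$ is a simple root of $f^j$ modulo $p$. The right side of \eqref{eq:disc} is thus even for $i<n$ and odd for $i=n$.

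Finally, the only multiple root of $f(x)-\xi_{n-1}$ modulo $p$ is the double root $c$. So $\sigma$ fixes $d-2$ children of $\xi_{n-1}$. It is odd on the children by (M2), and this gives (M1).
\end{proof}

\section{A Family with a Preperiodic Root}\label{sec:family}

From now on we write
\[
d=2m+2+\eps,\qquad m\ge 0,\quad \eps\in\{0,1\}.
\]
Let $k$ be a field of characteristic zero, and let $h\in k[x]$ be monic of degree $2m$. Put $I_j(h)=\int_0^1t^{\eps+j}h(t)\,dt$. When $I_0(h)\ne 0$, we define
\begin{equation}\label{eq:P}
c=\frac{I_1(h)}{I_0(h)},\qquad P(x)=d\int_0^x t^{\eps}(t-c)h(t)\,dt.
\end{equation}
Then $P$ is monic of degree $d$ and is divisible by $x^{1+\eps}(x-1)$. Conversely, suppose that $P(0)=P(1)=0$ and $P'=d\,x^\eps(x-c)h$. Then $I_1(h)=cI_0(h)$, so $c$ and $P$ are given by \eqref{eq:P} provided that $I_0(h)\ne0$.

For $\beta\in k^\times$ we set
\begin{equation}\label{eq:f}
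f(x)=1+\beta^{d-1}P(x),\qquad \varphi(x)=\beta f(x/\beta)=\beta+\beta^dP(x/\beta).
\end{equation}
Thus $f(0)=f(1)=1$, and $\varphi$ is monic. The roots of $\varphi^n$ are $\beta$ times the roots of $f^n$, so $f$ and $\varphi$ define the same fields and the same arboreal representation. Over a local field, $c$ and $P$ depend continuously on $h$.

\begin{definition*}
We call $h$ \textup{balanced} over $k$ if $I_0(h)\ne0$ and $h$ is a product of two monic polynomials of degree $m$ in $k[x]$.
\end{definition*}

For example, $h=x^{2m}$ is balanced. It gives $P=x^d-x^{d-1}$ and $c=c_0$, where $c_0=(d-1)/d$.

\begin{lem}\label{lem:morse}
The monic $h$ of degree $2m$ for which $I_0(h)\ne 0$ and $P$ has $d-1$ distinct critical values form a nonempty Zariski open set.
\end{lem}

\begin{proof}
Openness is clear. Let $V$ be the complex variety of pairs $(h,c)$ with $I_1(h)=cI_0(h)$. If $m=0$, it is a point. If $m\ge1$, then $I_0$ and $I_1$ are affine functions of the coefficients of $h$ with independent linear parts. In either case $V$ is irreducible.

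The integral in \eqref{eq:P} defines $P$ on all of $V$, and $I_0$ is not identically zero on $V$. So it is enough to find one point of $V$ at which the critical values are distinct. The polynomial $Q=x^d-dx$ has $d-1$ distinct critical values. Choose $a\ne b$ with $Q(a)=Q(b)$, taking $a$ to be a critical point if $\eps=1$; this is possible since then $d\ge 3$. The monic multiple of $Q(a+(b-a)x)-Q(a)$ gives the required point.
\end{proof}

\begin{lem}\label{lem:unram}
Let $p$ be a prime, and let $h\in\Q_p[x]$ be sufficiently close to $x^{2m}$. Let $\beta\in\Z_p$ satisfy $\beta\equiv1\pmod p$ if $p\mid d(d-1)$, and $\beta\equiv c_0^{-1}\pmod p$ otherwise. Then $\varphi\in\Z_p[x]$, and every $f^n$ splits over an unramified extension of $\Q_p$. If $p\nmid d(d-1)$, then also $f^n(c)\equiv c_0\pmod p$ for all $n$.
\end{lem}

\begin{proof}
By continuity we may assume that $P\in\Z_p[x]$ and $P\equiv x^d-x^{d-1}\pmod p$, and that $c\equiv c_0$ if $p\nmid d(d-1)$. As $\beta$ is a unit, $f$ and $\varphi$ lie in $\Z_p[x]$.

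If $p\mid d(d-1)$, then $f'$ reduces to a nonzero monomial, so $0$ is the only possible critical point modulo $p$. Otherwise the critical points modulo $p$ lie in $\{0,c_0\}$, and
\[
f(c_0)\equiv 1+c_0^{1-d}\,c_0^{d-1}(c_0-1)=c_0\pmod p .
\]
In neither case is a critical point sent to $0$ by an iterate $f^n$ with $n\ge1$. Hence every $f^n$ is separable modulo $p$.
\end{proof}

\section{Irreducibility and Primitivity}

The two lemmas of this section supply the primitivity required by Proposition \ref{prop:max}. The second adapts the double transitivity argument of \cite{Looper}.

\begin{lem}\label{lem:eis}
Let $\ell$ be a prime. If $h\in\Q_\ell[x]$ is sufficiently close to $x^{2m}$ and $v_\ell(\beta)=1$, then every $\varphi^n$ with $n\ge1$ is an Eisenstein polynomial in $\Z_\ell[x]$.
\end{lem}

\begin{proof}
We have $P\in\Z_\ell[x]$, so $\varphi\equiv x^d\pmod\ell$ by \eqref{eq:f}. Also $\varphi^n(0)=\beta$ for all $n\ge 1$.
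\end{proof}

\begin{lem}\label{lem:2trans}
Let $d\ge 4$, and let $q>d$ be prime. There is a balanced $h_q$ over $\Q_q$ such that the following holds for all $(h,\beta)$ sufficiently close to $(h_q,q)$. We have $\varphi\in\Z_q[x]$, and for each $n\ge0$ there is a root $\alpha$ of $\varphi^n$ such that $\varphi(x)-\alpha$ has an irreducible factor of degree $d-1$ over $\Q_q(\alpha)$.
\end{lem}

\begin{proof}
Let $\rho=1/q$ and $P=x^{d-2}(x-1)(x-\rho)$. Then
\[
P'(x)=x^{d-3}\bigl(dx^2-(d-1)(1+\rho)x+(d-2)\rho\bigr).
\]
By its Newton polygon, the quadratic factor has roots $r,c\in\Q_q$ of valuations $0$ and $-1$. Put $h_q=x^{2m-1}(x-r)$, so that $P'=d\,x^\eps(x-c)h_q$. The numbers
\[
I_0(h_q)=\frac1{d-1}-\frac r{d-2},\qquad I_1(h_q)=\frac1d-\frac r{d-1}
\]
cannot both vanish. As $I_1(h_q)=cI_0(h_q)$, we get $I_0(h_q)\ne0$. So $h_q$ is balanced.

At $(h_q,q)$ we have $\varphi=q+x^{d-2}(x-q)(x-1)$. For all nearby parameters, therefore,
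\[
\varphi\in\Z_q[x],\qquad \varphi\equiv x^{d-1}(x-1)\pmod q,\qquad v_q(\varphi(0))=1.
\]
Suppose that $\alpha$ is a root of $\varphi^n$ such that $\varphi(0)-\alpha$ is a uniformizer of $\Q_q(\alpha)$. This holds for $n=0$ and $\alpha=0$. Then $\alpha$ reduces to $0$, and Hensel's lemma gives a monic factorization $\varphi(x)-\alpha=A(x)B(x)$ over $\Q_q(\alpha)$ in which $A$ reduces to $x^{d-1}$ and $B$ to $x-1$. Since $B(0)$ is a unit, $A$ is Eisenstein, and so irreducible.

A root $\alpha'$ of $A$ is a root of $\varphi^{n+1}$. It is a uniformizer of $\Q_q(\alpha')$, which is ramified over $\Q_q$. Hence $\varphi(0)-\alpha'$ is again a uniformizer, and the lemma follows by induction.
\end{proof}

\section{Finite Local Towers}

In this section $k=\Q_v$, where $v$ may be infinite, and $L/k$ is a finite Galois extension. We write
\[
P(x)=x^{1+\eps}(x-1)U(x),
\]
with $U\in k[x]$ monic of degree $2m$.

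\begin{definition*}
We say that $U$ is \textup{adapted} to $L$ if it is separable with splitting field $L$, and if $U(0)$, $U(1)$ and the numbers $1-r$, for $r$ a root of $U$, are nonzero squares in $L$.
\end{definition*}

This is an open condition on $U\in k[x]$. Indeed, under a small perturbation the simple roots move slightly within $L$, the group $\Gal(L/k)$ permutes them as before, and $L^{\times2}$ is open.

\begin{lem}\label{lem:shoe}
Suppose that $U$ is adapted to $L$. If $\beta\in k^{\times 2}$ and $|\beta|$ is sufficiently large, then the splitting field of $f^n$ over $k$ is $L$ for all $n\ge1$.
\end{lem}

\begin{proof}
Around the distinct roots $z$ of $P$, choose disjoint open discs $B_z\subset L$ of a common radius. We take the radius so small that:
\begin{enumerate}
\item[(i)] $1-x\in L^{\times2}$ for $x\in B_z$, whenever $z\ne1$;
\item[(ii)] $x^{1+\eps}U(x)\in L^{\times2}$ for $x\in B_1$;
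\item[(iii)] $(1-x)U(x)=V(x)^2$ on $B_0$, where $V$ is analytic over $L$ and $V(0)\ne0$.
\end{enumerate}
Let $\Omega$ be the set of $y\in\bigcup_zB_z$ with $1-y\in L^{\times2}$. It is bounded and contains $0$.

For $y\in\Omega$, write $(1-y)/\beta^{d-1}=t^2$ with $t\in L^\times$. Then $t\to0$ as $|\beta|\to\infty$, uniformly in $y$. The equation $f(x)=y$ is equivalent to
\begin{equation}\label{eq:t}
x^{1+\eps}(1-x)U(x)=t^2 .
\end{equation}
For small $t$, the inverse function theorem gives a solution in $B_z$ for each simple root $z$ of $P$. If $\eps=1$, it also gives two solutions in $B_0$, from the equations $xV(x)=t$ and $xV(x)=-t$. These $d$ solutions are distinct, so there are no others. They all lie in $\Omega$: for the solution in $B_1$ this follows from \eqref{eq:t} and (ii), and for the rest it follows from (i). By induction, every root of every $f^n$ lies in $\Omega\subset L$.

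Conversely, let $\tau\in\Gal(L/k)$ fix the roots of $f$. For each root $r$ of $U$, the disc $B_r$ contains a root of $f$, and $\tau B_r=B_{\tau r}$. Hence $\tau r=r$ for all such $r$, and so $\tau=1$. The roots of $f$ therefore generate $L$.
\end{proof}

It remains to reconcile this condition with the factorization of $P'$. We do so by placing the roots of $U$ at two different scales.

\begin{lem}\label{lem:scales}
Let $L$ be $k$ or the splitting field of a polynomial of degree at most $m$ over $k$. There is a balanced $h_v$ over $k$ such that $U$ is adapted to $L$ for every $h$ sufficiently close to $h_v$.
\end{lem}

\begin{proof}
By openness it is enough to treat $h=h_v$. If $m=0$, then $L=k$, and we take $h_v=U=1$. Let $m\ge1$. After removing repeated factors, adding linear factors and translating, we obtain a monic separable $A\in k[x]$ of degree $m$ with splitting field $L$ and $A(0)\ne0$. For $s\in k^{\times2}$, put
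\[
U(x)=s^{3m}A(x/s)\,A(x/s^2),\qquad P(x)=x^{1+\eps}(x-1)U(x).
\]
Then $U(0)=s^{3m}A(0)^2$ is a nonzero square. For small $s$, the roots of $U$ are distinct and close to $0$, and $U(1)$ is close to $1$. So $U$ is adapted to $L$.

As $s\to0$, we have the coefficientwise limits
\begin{align*}
P(x)&\longrightarrow x^{d-1}(x-1),\\
s^{-(d-1)}P(sx)&\longrightarrow -x^{m+1+\eps}A(x),\\
s^{-(3m+2+2\eps)}P(s^2x)&\longrightarrow -A(0)\,x^{1+\eps}A(x).
\end{align*}
For any $e\ge1$, the derivative of $x^eA(x)$ is $x^{e-1}(eA+xA')$, which has exactly $m$ nonzero roots counted with multiplicity. By continuity of roots, the $2m+1$ roots of $P'/x^\eps$ therefore fall into three groups. One root $c$ tends to $c_0$, there are $m$ roots of absolute value comparable to $|s|$, and there are $m$ roots of absolute value comparable to $|s|^2$.

For small $s$ these groups are separated by absolute value, so each is stable under $\Gal(\overline{k}/k)$. Hence $P'=d\,x^\eps(x-c)g_1g_2$, with $c\in k$ and with $g_1,g_2\in k[x]$ monic of degree $m$. Put $h_v=g_1g_2$. Since $h_v\to x^{2m}$, we have $I_0(h_v)\ne0$ for small $s$.
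\end{proof}

\section{Application of Hilbert Reciprocity}

We write $(a,b)_v$ for the quadratic Hilbert symbol, and recall three of its properties \cite[Chapter III]{Serre}. It equals $1$ if $a$ or $b$ is a square in $\Q_v$. If $p$ is odd and $b\in\Z_p^\times$, then $(a,b)_p=(b,a)_p=\bigl(\frac bp\bigr)^{v_p(a)}$. Finally, $\prod_v(a,b)_v=1$ for all $a,b\in\Q^\times$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\infty\notin S$, we add it to $S$ with $L_\infty=\R$. We choose in turn a quadratic field $M$, the polynomial $h$, and the number $\beta$.

\smallskip
\emph{The field $M$.} Choose distinct primes $\ell,q,w>d$ outside $S\cup S'$, with $d(d-1)$ a quadratic nonresidue modulo $w$. This is possible because $d(d-1)$ is not a square. Put
\[
\Sigma_0=S\cup S'\cup\{\ell,q,w\}.
\]
Choose $\delta\in\Q^\times$ with $v_w(\delta)=1$ that is a square in $\Q_v$ for every $v\in\Sigma_0\setminus\{w\}$. Let $M=\Q(\sqrt\delta)$, and denote conjugation in $M$ by $*$.

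\smallskip
\emph{The polynomial $h$.} For $v\in S$, let $h_v$ be given by Lemma \ref{lem:scales} with $L=L_v$; note that $m=\lfloor d/2\rfloor-1$. If $d\ge4$, let $h_q$ be given by Lemma \ref{lem:2trans}. At all other places of $\Sigma_0$, let $h_v=x^{2m}$.

The monic polynomials $g\in M[x]$ of degree $m$ are the rational points of an affine space of dimension $2m$ over $\Q$. For each $v\in\Sigma_0$, this space has a $\Q_v$-point $g$ with $gg^*=h_v$. For $v\ne w$ this holds because $M\otimes\Q_v=\Q_v\times\Q_v$ and $h_v$ is balanced. For $v=w$ we take $g=x^m$.

Over $\overline{\Q}$, the map $g\mapsto gg^*$ is onto the monic polynomials of degree $2m$. The condition of Lemma \ref{lem:morse} is therefore a nonempty Zariski open condition on $g$. By weak approximation, we may choose $g\in M[x]$ so that $h=gg^*\in\Q[x]$ satisfies this condition and is as close to each $h_v$ as the preceding lemmas require. This fixes $c$ and $P$.

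Choose a finite set of primes $\Sigma_1$, disjoint from $\Sigma_0$, so large that every prime $p\notin\Sigma_0\cup\Sigma_1$ has the following properties:
\begin{enumerate}
\item[(G1)] $p>d$ and $v_p(\delta)=0$;
\item[(G2)] $c$ and the coefficients of $g$, $g^*$ and $P$ are integral above $p$;
\item[(G3)] the $d-1$ critical values of $P$ are distinct modulo every prime above $p$.
\end{enumerate}

\smallskip
\emph{The number $\beta$.} We impose these conditions:
\begin{itemize}
\item for $v\in S$, the number $\beta$ is a square in $\Q_v$ and is large enough for Lemma \ref{lem:shoe};
\item for $p\in S'\cup\{w\}$, it satisfies the congruence of Lemma \ref{lem:unram};
\item $v_\ell(\beta)=1$;
\item $\beta\in\Z_q$, and if $d\ge 4$, then $\beta$ is close enough to $q$ for Lemma \ref{lem:2trans};
\item for $p\in\Sigma_1$, the number $\beta\in\Z_p$ is so small that $\varphi\in\Z_p[x]$, $\beta^{d-1}P\in4p\,\Z_p[x]$ and $\beta^{d-1}P(c)\in4p\,\Z_p$;
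\item $\beta\in\Z_p$ at all remaining primes.
\end{itemize}
Each condition at a finite place is nonempty and open. By the Chinese remainder theorem, the rational numbers satisfying all of them include an arithmetic progression. Its sufficiently large positive members also satisfy the condition at $\infty$. We thus obtain infinitely many $\beta$, and hence infinitely many $\varphi$, since $\varphi(0)=\beta$.

By construction, $\varphi$ is integral outside $S$. Assertions (2) and (3) follow from Lemmas \ref{lem:shoe} and \ref{lem:unram}. It remains to prove (1).

\smallskip
\emph{Primitivity.} Let $n\ge1$. By Lemma \ref{lem:eis}, $\varphi^n$ is irreducible over $\Q$. In particular it is separable, and the stabilizer in $\Gal(K_n/\Q)$ of any vertex of level $n-1$ is transitive on the children of that vertex. If $d\le3$, this action is primitive because $d$ is prime. If $d\ge4$, Lemma \ref{lem:2trans} gives a vertex of level $n-1$ whose stabilizer has a subgroup fixing one child and transitive on the others. The action is then doubly transitive, hence primitive.

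\smallskip
\emph{Marked elements.} Put $x_n=f^n(c)$. By Lemma \ref{lem:unram}, $x_n\equiv c_0\pmod w$. So $x_n\ne0$, and
\[
(\delta,x_n)_w=\Bigl(\frac{d(d-1)}{w}\Bigr)=-1 .
\]
At the other places of $\Sigma_0$ the symbol is $1$, because $\delta$ is a square there. For $p\in\Sigma_1$, induction on $n$ gives $x_n\in1+4p\,\Z_p$. Thus $x_n$ is a square in $\Q_p$, and the symbol is again $1$.

By the product formula, there is a prime $p\notin\Sigma_0\cup\Sigma_1$ with $(\delta,x_n)_p=-1$. In view of (G1), this means that $p$ is inert in $M$ and that $v_p(x_n)$ is odd. If $p$ divided $\beta$, then (G2) would give $x_n\equiv1\pmod p$. Hence $\beta\in\Z_p^\times$. Now
\[
f'(x)=d\beta^{d-1}\,x^\eps(x-c)\,g(x)\,g^*(x),
\]
and by (G3) the critical values $1+\beta^{d-1}P(\gamma)$ of $f$ are distinct in $\overline{\F}_p$. All the hypotheses of Proposition \ref{prop:marked} hold, so $\Gal(K_n/\Q)$ contains a marked element.

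Proposition \ref{prop:max} and induction on $n$ now give $\Gal(K_n/\Q)=W_n$ for all $n$. Therefore $G_{\Q}(\varphi)=\Aut(T_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Apply Theorem \ref{thm:main} with $S=\{\infty\}$ and $L_\infty=\R$, and let $S'$ be the set of primes $p\le d$. These primes are unramified in $K_\infty$. A prime $p>d$ does not divide the order of any $W_n$, so it is at most tamely ramified.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nf}]
Let $\widetilde K$ be the Galois closure of $K/\Q$. Let $S$ consist of the places below $S_K$ together with, for each conjugacy class of $\Gal(\widetilde K/\Q)$, one unramified prime with that Frobenius class. Such primes exist by the Chebotarev density theorem. Apply Theorem \ref{thm:main} with $L_v=\Q_v$ for all $v\in S$. Every place of $S_K$ then splits completely in $KK_\infty$.

The primes of $S$ split completely in the Galois extension $K_\infty\cap\widetilde K$ of $\Q$, so every element of $\Gal(\widetilde K/\Q)$ acts trivially on it. Hence $K_\infty\cap\widetilde K=\Q$, and $G_K(\varphi)=G_{\Q}(\varphi)=\Aut(T_\infty)$.
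\end{proof}

We finish by showing that every finite prime of $S$ must divide a denominator of $\varphi$.

\begin{prop}\label{prop:denom}
Let $\varphi\in\Z_p[x]$ be monic and separable, of degree at least $2$. Then no finite extension of $\Q_p$ contains the roots of all the $\varphi^n$.
\end{prop}

\begin{proof}
Suppose that $L$ is such an extension, with ring of integers $\mathcal{O}$. The set $X=\bigcap_n\varphi^n(\mathcal{O})$ contains every vertex of $T_\infty$, and $\varphi(X)=X$ by compactness. For each $r$, the map $\varphi$ induces a surjection of the finite image of $X$ in $\mathcal{O}/p^r\mathcal{O}$ onto itself, and hence a bijection. So $\varphi$ is injective on $X$. This is impossible, because $X$ contains all the roots of $\varphi$.
\end{proof}

\end{document}
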